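# The exact range of the Riesz transform characterization of weighted Hardy spaces associated with elliptic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prisuelos-Arribas characterized the weighted Hardy spaces of a divergence form elliptic operator $L$ by the Riesz transform, for $p$ in a sufficient range. We find the exact range. For every $A_\infty$ weight and every $0<p<\infty$, each of the two underlying inequalities is equivalent to an open condition on local solutions. Without weights, this answers a question of Auscher and Egert: the identification interval is open at its lower endpoint, and their bound for that endpoint is not always sharp.

## 1. Introduction

Let $L=-\operatorname{div}A\nabla$ on $\mathbb R^n$, with $A$ bounded, complex and uniformly elliptic. Let $\mathcal R=\nabla L^{-1/2}$ and $w\in A_\infty$. Write $\|\cdot\|_{p,w}$ for the $L^p(w)$ quasinorm, and set
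$$\langle g\rangle_E=\Big(\frac1{|E|}\int_E|g|^2\Big)^{1/2},\qquad [g]_{s,E}=\Big(\frac1{w(E)}\int_E|g|^s\,dw\Big)^{1/s},\qquad \mathsf A_tg(x)=\langle g\rangle_{B(x,t)}.$$
For $F=(F_t)_{t>0}$ put $\mathcal AF=(\int_0^\infty(\mathsf A_tF_t)^2\,dt/t)^{1/2}$. For $m\in\frac12\mathbb N=\{\frac12,1,\frac32,\dots\}$ put
$$\psi_{m,t}=(t^2L)^me^{-t^2L},\qquad S_mf=\mathcal A(\psi_{m,t}f),\qquad \Sigma_mh=\mathcal A(t^{-1}\psi_{m+1/2,t}h).$$
Thus $\Sigma_mh=S_mL^{1/2}h$ for $h\in W^{1,2}$. Up to a constant, $S_1$ is the square function $\mathcal S_{\rm H}$ of [PA].

Let $(p_-,q_+)$ be the maximal open interval on which $t\nabla e^{-t^2L}$ is uniformly $L^p$ bounded. Put $r_w=\inf\{r:w\in A_r\}$, $s_w=\inf\{s:w\in RH_{s'}\}$ and $\mathcal W=(r_wp_-,\,q_+/s_w)$. If $\mathcal W\ne\emptyset$, let $(\widehat p_-,\widehat q_+)\supset\mathcal W$ be the corresponding interval for $L^p(w)$.

### Known results

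Suppose $\mathcal W\neq\emptyset$ and fix $q\in\mathcal W$. The identification $H^p_{\mathcal S_{\rm H},q}(w)=H^p_{\nabla L^{-1/2},q}(w)$ is the statement
$$\|S_1f\|_{p,w}\approx\|\mathcal Rf\|_{p,w}\qquad\text{for all }f\in L^q(w).\tag{I$_p$}$$
Prisuelos-Arribas [PA, Theorem 1.2] proved it for
$$\max\Big\{r_w,\ \frac{nr_w\widehat p_-}{nr_w+\widehat p_-}\Big\}<p<\frac{q_+}{s_w}.\tag{1.1}$$
This extends the unweighted theorem of Hofmann, Mayboroda and McIntosh [HMM]. The same range appears in the later solution of the weighted regularity problem [CMP]. Variants that measure $\mathcal Rf$ in a Hardy space, again under sufficient conditions, are in [LYYY].

For $w=1$ the best result is due to Auscher and Egert [AE]. Let $\mathcal H^1(L)$ be the set of $p>n/(n+1)$ for which $\|\Sigma_mh\|_p\approx\|\nabla h\|_{H^p}$ on $L^2$, with $m$ large. Writing $p_*=np/(n+p)$, they show that $\mathcal H^1(L)$ contains $((p_-)_*,q_+)$ and contains no $p\ge q_+$. They leave undecided whether it is open at its lower endpoint, "for which we cannot even say whether the bound is sharp" [AE, §9 of the arXiv version].

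### New results

Cubes are open, $\ell(Q)$ is the side length, and $\mathcal Q_k(Q)$ is the set of dyadic subcubes of side $2^{-k}\ell(Q)$. Solutions in a cube are weak solutions in $W^{1,2}$ of that cube. We put $p'=\infty$ when $p\le1$, and
$$\beta_v(R)=\ell(R)\,|R|\,w(R)^{-1/p}\langle v\rangle_{3R}.$$
Consider two conditions, with constants independent of the cube and the solution.

**(R$_p$)** If $Lu=0$ in $3Q$, then $[\nabla u]_{p,2Q}\le C\langle\nabla u\rangle_{3Q}$.

**(D$_p$)** There is $\varepsilon>0$ such that, if $L^*v=0$ in $3Q$, then $\|\beta_v\|_{\ell^{p'}(\mathcal Q_k(Q))}\le C2^{-\varepsilon k}\beta_v(Q)$ for all $k\geq0$.

A *Hajłasz gradient* of $h$ is a function $g\ge0$ such that $|h(x)-h(y)|\le|x-y|(g(x)+g(y))$ outside a null set. Let $\|h\|_{\dot M^{1,p}(w)}=\inf_g\|g\|_{p,w}$. This is comparable to $\|\nabla h\|_{p,w}$ when $p>r_w$. It is comparable to $\|\nabla h\|_{H^p}$ when $w=1$ and $p>n/(n+1)$ [KS].

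Let $d_w\le nr_w$ be the infimum of the $d$ such that $w(\kappa Q)\lesssim\kappa^dw(Q)$ for $\kappa\ge1$.

**Theorem A.** *Let $w\in A_\infty$; the interval $\mathcal W$ may be empty. There are numbers $\mathfrak a,\mathfrak b$ with*
$$\frac n{n+1}\le\mathfrak a\le\frac{d_wr_wp_-}{d_w+r_wp_-},\qquad \frac{q_+}{s_w}\le\mathfrak b\le\infty,$$
*such that* (D$_p$) *holds exactly for $p>\mathfrak a$ and* (R$_p$) *holds exactly for $p<\mathfrak b$. For $0<p<\infty$ and $m\ge m_0(n,p,w)$:*

1. *$\|h\|_{\dot M^{1,p}(w)}\lesssim\|\Sigma_mh\|_{p,w}$ on $L^2$ if and only if $p<\mathfrak b$.*
2. *$\|\Sigma_mh\|_{p,w}\lesssim\|h\|_{\dot M^{1,p}(w)}$ on $L^2$ if and only if $p>\mathfrak a$.*

*If $p<\mathfrak b$, the quantities $\|\Sigma_mh\|_{p,w}$ are equivalent for all $m\in\frac12\mathbb N$.*

Let $\sigma_w$ be the infimum of the $s\ge1$ for which the Poincaré inequality $\inf_c[h-c]_{1,Q}\le C\ell(Q)[\nabla h]_{s,CQ}$ holds for smooth $h$. Then $\sigma_w\le r_w$. For $n\ge2$, every power weight has $\sigma_w=1$ [HKM, Ch. 15].

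**Theorem B.** *Let $q\in\mathcal W$ and $0<p<\infty$. Then $\mathfrak b=\widehat q_+$ and $\mathfrak a\le d_w\widehat p_-/(d_w+\widehat p_-)$. Moreover,* (I$_p$) *holds if and only if $\mathfrak a<p<\widehat q_+$ and*
$$\|h\|_{\dot M^{1,p}(w)}\lesssim\|\nabla h\|_{p,w}\quad\text{whenever }h\in W^{1,1}_{\rm loc},\ \nabla h\in L^q(w).\tag{H$_p$}$$
*Condition* (H$_p$) *does not involve $L$. It holds for $p>\sigma_w$ and fails for $p\le1$.*

In particular, (I$_p$) holds for
$$\max\Big\{\sigma_w,\ \frac{d_w\widehat p_-}{d_w+\widehat p_-}\Big\}<p<\widehat q_+,$$
which improves all three bounds in (1.1). When $\sigma_w=1$, the exact range is $\max\{1,\mathfrak a\}<p<\widehat q_+$. Section 8 gives an example where (1.1) is $(3,4)$ and the exact range is $(2,12)$. We do not analyze (H$_p$) further for $1<p\le\sigma_w$.

**Theorem C.** *Let $w=1$. For every $L$ as above, $\mathcal H^1(L)$ is the open interval $(\mathfrak a,q_+)$. For each $n\ge4$ there is an $L$ with*
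$$\mathfrak a\le\frac{2n}{2n+1}<(p_-)_*.$$
*For $n\ge7$ one can also have $(p_-)_*>1$.*

The use of conditions like (R$_p$) for Riesz transforms goes back to Shen [S]. Section 5 builds on the Calderón–Zygmund arguments of [BK], [HM] and [A]. The passage from boundedness to decay in Section 6 is modeled on the Datko–Pazy theorem for semigroups.

## 2. Preliminaries

The letter $N$ denotes a finite exponent that may change from line to line. Put $\mathcal M^w_sg(x)=\sup_{Q\ni x}[g]_{s,Q}$, and write $\mathcal M_s$ when $w=1$. Since $w\in A_\infty$, for each $s>0$ and all small $\gamma>0$,
$$[g]_{\gamma,Q}\lesssim\Big(\frac1{|Q|}\int_Q|g|^s\Big)^{1/s},\qquad\Big(\frac1{|Q|}\int_Q|g|^\gamma\Big)^{1/\gamma}\lesssim[g]_{s,Q}.\tag{2.1}$$

**Hajłasz gradients.** We set $g=\infty$ on the exceptional null set. If $h\in W^{1,1}_{\rm loc}$, then $|\nabla h|\lesssim g$ a.e., and $C\mathcal M_1(\nabla h)$ is a Hajłasz gradient [HK]. We use two elementary operations.

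* *Cutoff.* Let $y\in Q$, and let $\eta$ be a standard cutoff equal to $1$ on $7Q$ and supported in $9Q$. Then $h_0=\eta\,(h-h(y))$ has the Hajłasz gradient $g_0=C(g+g(y))1_{9Q}$.
* *Truncation.* The restriction of $h_0$ to $\{g_0\le\lambda\}$ has a $C\lambda$-Lipschitz extension $h_\lambda$. It vanishes outside $9Q$ and has the Hajłasz gradient $C\min(g_0,\lambda)$.

**The $L^2$ theory.** We use the functional calculus of $L$, the $L^2$ boundedness of $S_m$, and the Kato estimate $\|L^{1/2}h\|_2\approx\|\nabla h\|_2$ [A, AHLMT].

Let $\rho=\operatorname{dist}(E,E')$. Call $T$ *Gaussian at scale $t$* if $\|1_{E'}T1_E\|_{2\to2}\lesssim e^{-c\rho^2/t^2}$. For integers $m\ge0$, the operators $\psi_{m,t}$ and $t\nabla\psi_{m,t}$ are Gaussian, and so are compositions of Gaussian operators [A].

Put $\tau=(s^2+t^2)^{1/2}$. For half-integers $m$ we have $\psi_{m,t}=c\int_0^\infty t^{2m}\tau^{-2m-1}\psi_{m+1/2,\tau}\,ds$. Hence, for all $m\in\frac12\mathbb N$,
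$$\|1_{E'}\psi_{m,t}1_E\|_{2\to2}+\|1_{E'}t\nabla\psi_{m,t}1_E\|_{2\to2}\lesssim(1+\rho/t)^{-2m}.\tag{2.2}$$
Also
$$\psi_{m,s}\psi_{M,t}=(s/\tau)^{2m}(t/\tau)^{2M}\psi_{m+M,\tau}.\tag{2.3}$$
If $M\ge1$ and $g$ is supported in $E$, then
$$\|\mathcal R\psi_{M,t}g\|_{L^2(E')}+\|S_m\psi_{M,t}g\|_{L^2(E')}\lesssim(1+\rho/t)^{-M}\|g\|_2.\tag{2.4}$$
For the first term, use $\mathcal R\psi_{M,t}=t\nabla\psi_{M-1/2,t}$. For the second, we may assume $\rho>t$. By (2.2) and (2.3), the $L^2$ norm of $\psi_{m,s}\psi_{M,t}g$ on the $s$-neighborhood of $E'$ is at most $C(s/\rho)^{2m}(t/\rho)^{2M}\|g\|_2$ for $s\le\rho/2$. It is at most $C(t/s)^{2M}\|g\|_2$ for $s>\rho/2$. Now integrate the squares against $ds/s$.

The map $\pi_MF=\int_0^\infty\psi_{M,t}F_t\,dt/t$ is bounded from $T^2=L^2(dy\,dt/t)$ to $L^2$. Calderón's formula reads $f=c\,\pi_M(\psi_{m,t}f)$. For an integer $M\geq1$ there is a polynomial $P$ such that
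$$I=\Phi_t+c\int_0^t\psi_{M,\tau}^2\frac{d\tau}\tau,\qquad\Phi_t=P(t^2L)e^{-2t^2L}.\tag{2.5}$$

**Lemma 2.1.** *There is $m_0=m_0(n,p,w)$ such that the following hold for $m,M\ge m_0$.*

1. *$\|S_m\pi_MF\|_{p,w}\lesssim\|\mathcal AF\|_{p,w}$ for $F\in T^2$.*
2. *If $g$ is supported in $3Q$ and $t\le\ell(Q)$, then $\|S_m\psi_{M,t}g\|_{p,w}\lesssim(\ell(Q)/t)^{n/2}w(Q)^{1/p}\langle g\rangle_{3Q}$.*

*Proof.* Take $m_0\ge n+1$ and put $\mathsf B_tg=\sum_{j\ge0}2^{-jm_0}\mathsf A_{2^jt}g$. By (2.2), (2.3) and $\mathsf A_s\le(\tau/s)^{n/2}\mathsf A_\tau$,
$$\mathsf A_s(\psi_{m,s}\psi_{M,t}g)\lesssim\min(s/t,t/s)\,\mathsf B_tg.$$
Schur's test gives $S_m\pi_MF\lesssim(\int(\mathsf B_tF_t)^2dt/t)^{1/2}$. Enlarging the aperture by $2^j$ costs a factor $2^{jN}$ in $L^p(w)$ [MP, Prop. 3.2]. This proves (1) for large $m_0$. For (2), note that
$$S_m\psi_{M,t}g(x)\lesssim\mathsf B_tg(x)\lesssim(\ell(Q)/t)^{n/2}\langle g\rangle_{3Q}\big(1+\operatorname{dist}(x,3Q)/\ell(Q)\big)^{-m_0},$$
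and use doubling. ∎

**Lemma 2.2.** *Let $Q$ have center $x_Q$ and side $t$. For $\gamma>0$ and $\kappa\ge1$,*
$$\Big(\int_{t/2}^\infty\int_{|y-x_Q|<s+\kappa t}|F_s(y)|^2\frac{dy\,ds}{s^{n+1}}\Big)^{1/2}\lesssim\kappa^N\inf_Q\mathcal M^w_\gamma(\mathcal AF).$$

*Proof.* Cover $\overline B(x_Q,(\kappa+1)t)$ by $O(\kappa^n)$ cubes of diameter $t/3$. In each, choose a point where $\mathcal AF$ is at most its $L^\gamma(w)$ average. The cones with these vertices cover the region of integration. Now use doubling. ∎

The next lemma is [AM1, Theorem 3.1 and §5], applied to $U^\gamma$ and the doubling measure $w$.

**Lemma 2.3.** *Let $0<\gamma<p<r<\infty$, $0\le U\in L^\gamma(w)$ and $G\ge0$. Suppose that on each cube $Q$ we have $U\le U'+U''$, where*
$$[U']_{\gamma,Q}\lesssim\inf_QG,\qquad[U'']_{r,Q}\lesssim\inf_Q\mathcal M^w_\gamma U+\inf_QG.$$
*Then $\|U\|_{p,w}\lesssim\|G\|_{p,w}$.*

## 3. Local solutions

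The weak reverse Hölder inequality for gradients of solutions holds with any positive exponent on the right [G, Ch. 6]. By (2.1), for every $\gamma>0$,
$$\langle\nabla u\rangle_{3Q}\lesssim[\nabla u]_{\gamma,4Q}\qquad\text{if }Lu=0\text{ in }4Q.\tag{3.1}$$

**Lemma 3.1.** *The exponents satisfying* (R$_p$) *form an interval $(0,\mathfrak b)$, and those satisfying* (D$_p$) *form an interval $(\mathfrak a,\infty)$ with $\mathfrak a\ge n/(n+1)$. If* (D$_p$) *holds with exponent $\varepsilon$, then $1/\mathfrak a\ge1/p+\varepsilon/d_w$.*

*Proof.* Condition (R$_p$) passes to smaller $p$, and holds for small $p$ by (2.1). Together with (3.1), it gives $[\nabla u]_{p,2Q'}\lesssim[\nabla u]_{p/2,4Q'}$ on interior cubes $Q'$. Gehring's lemma for doubling measures [BB, Theorem 3.22] and a finite covering of $2Q$ then give (R$_r$) for some $r>p$.

Condition (D$_p$) says that, for all $c_R\ge0$ and with sums over $\mathcal Q_k(Q)$,
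$$\sum c_R\,\ell(R)|R|\langle v\rangle_{3R}\lesssim2^{-\varepsilon k}\ell(Q)|Q|\langle v\rangle_{3Q}\Big(\sum c_R^p\frac{w(R)}{w(Q)}\Big)^{1/p}.\tag{3.2}$$
So it passes to larger $p$. For $p_0<p$ and $d>d_w$, we have $\ell^{p'}\subset\ell^{p_0'}$ and $w(Q)/w(R)\lesssim2^{kd}$. This gives (D$_{p_0}$) whenever $d(1/p_0-1/p)<\varepsilon$.

Finally, take $v=1$ and a cube $R$ with $w(R)\le2^{-kn}w(Q)$. Then (D$_p$) forces $n+1>n/p$. ∎

**Lemma 3.2.** *If $L^*v=0$ in $4R$, there is a $1$-Lipschitz function $\varphi_R$ supported in $4R$ with $\int\varphi_R\bar v\gtrsim\ell(R)|R|\langle v\rangle_{3R}$.*

*Proof.* Scale so that $\ell(R)=1$. Let $\Lambda$ be the supremum of $|\int\varphi\bar v|$ over $1$-Lipschitz $\varphi$ supported in $4R$. For $3\le\rho<\rho'\le4$, mollify $v$ at scale $c(\rho'-\rho)$ with $c$ small. Caccioppoli's inequality gives
$$\|v\|_{L^2(\rho R)}\le\tfrac12\|v\|_{L^2(\rho'R)}+C(\rho'-\rho)^{-n-1}\Lambda.$$
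The standard iteration lemma [G, Lemma 6.1] yields $\|v\|_{L^2(3R)}\lesssim\Lambda$. ∎

The next lemma transfers estimates from the semigroup to solutions with no loss in the exponent.

**Lemma 3.3.** *Let $Lu=0$ in $3Q$, $M\in\mathbb N$ and $t_k=2^{-k}\ell(Q)$. There are functions $g_k$ supported in $3Q$ such that*
$$u=\sum_{k\ge0}\psi_{M,t_k}g_k\ \text{ on }2Q,\qquad\langle g_k\rangle_{3Q}\le C_J2^{-kJ}\langle u\rangle_{3Q}\ \text{ for every }J.$$

*Proof.* Scale so that $\ell(Q)=1$ and $\langle u\rangle_{3Q}=1$. Put $u_0=u$, and for $1\le j\le M$ solve $Lu_j=u_{j-1}$ with $u_j\in W_0^{1,2}(3Q)$. Then $V(\sigma)=\sum_{j=0}^M\sigma^ju_{M-j}/j!$ satisfies $V'=LV$ in $3Q$, and $V(0)=u_M$.

Let $\sigma_k=4^{-k}$ and $Q_k=(2+2^{-k/2})Q$. Define $y_0=1_{Q_0}V(1)$ and
$$y_{k+1}=1_{Q_{k+1}}V(\sigma_{k+1})+1_{\mathbb R^n\setminus Q_{k+1}}e^{-(\sigma_k-\sigma_{k+1})L}y_k.$$
By contractivity, $\|y_k\|_2\lesssim k+1$.

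The function $W_k(\tau)=e^{-\tau L}y_k-V(\sigma_k-\tau)$ solves $\partial_\tau W+LW=0$ in $Q_k\times(0,\sigma_k)$, with zero initial value. For a cutoff $\eta$ supported in $Q_k$, the energy inequality gives
$$\sup_\tau\|\eta W_k\|_2^2\lesssim\sigma_k\|\nabla\eta\|_\infty^2\sup_\tau\|W_k\|^2_{L^2(\operatorname{supp}\eta)}.$$
Apply this to any fixed number of nested cutoffs between $Q_{k+1}$ and $Q_k$. Each application gains a factor $C2^{-k}$. Hence $\sup_\tau\|W_k\|_{L^2(Q_{k+1})}\le C_J2^{-kJ}$ for every $J$.

Put $z_0=y_0$ and
$$z_{k+1}=y_{k+1}-e^{-(\sigma_k-\sigma_{k+1})L}y_k=-1_{Q_{k+1}}W_k(\sigma_k-\sigma_{k+1}).$$
Then $\sum_{i\le k}e^{-\sigma_iL}z_i=e^{-\sigma_kL}y_k$, which equals $u_M+W_k(\sigma_k)$ on $2Q$. The series converges in the domain of every power of $L$, and its sum equals $u_M$ on $2Q$. Apply the local operator $L^M$ and take $g_k=\sigma_k^{-M}z_k$. ∎

We now go in the opposite direction. Fix $Q$, let $t=\ell(Q)$, and put $D_{2i}=(t^2L)^i$ and $D_{2i+1}=t\nabla(t^2L)^i$. Define
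$$X_k^r(g)=\Big(\sum_{R\in\mathcal Q_k(Q)}\frac{w(R)}{w(Q)}\langle g\rangle_{3R}^r\Big)^{1/r}.$$
Then $[\mathsf A_{2^{-k}t}g]_{r,Q}\lesssim X_k^r(g)$ and $[g]_{r,Q}\le\liminf_kX_k^r(g)$. With $\theta=\min(1,r)$, Poincaré's inequality along the ancestors of each $R$ gives
$$X_k^r(g)^\theta\lesssim\langle g\rangle_{3Q}^\theta+\sum_{l\le k}\big(2^{-l}X_l^r(D_1g)\big)^\theta.\tag{3.3}$$

**Lemma 3.4.** *Let $g$ and $z$ lie in the domains of all powers of $L$ and $L^*$, respectively. The following hold with $K$ independent of $Q,k,g,z$.*

1. *If* (R$_r$) *holds, then $X_k^r(D_ig)\lesssim\sum_{l=i}^K\langle D_lg\rangle_{3Q}$ for $i=0,1$.*
2. *If* (D$_p$) *holds with exponent $\varepsilon$, then*
$$\|\beta_z\|_{\ell^{p'}(\mathcal Q_k(Q))}\lesssim2^{-\varepsilon k}\,t|Q|w(Q)^{-1/p}\|z\|_Q,\qquad\|z\|_Q:=\sum_{l=0}^K\langle(t^2L^*)^lz\rangle_{3Q}.$$

*Proof.* Both statements concern quantities of the form
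$$X_k(g)=\nu(Q)^{-1}\big\|\nu(R)\langle g\rangle_{3R}\big\|_{\ell^r(\mathcal Q_k(Q))},$$
where $\nu$ takes comparable values on a cube and its parent. In case (1), take $\nu(R)=w(R)^{1/r}$ and $j=1$. In case (2), replace $L$ by $L^*$ and take $\nu(R)=\ell(R)^{1-\varepsilon}|R|w(R)^{-1/p}$, $r=p'$ and $j=0$. On every cube $Q$, solutions in $3Q$ satisfy
$$X_k(\nabla^ju)\lesssim\langle\nabla^ju\rangle_{3Q}.\tag{3.4}$$
In case (2) this is the hypothesis. In case (1) it is trivial for $k\le1$. For $k\ge2$ it follows from (3.1) and (R$_r$), since the cubes $4R\subset2Q$ have bounded overlap.

Let $u_R$ be the solution in $3R$ with the boundary values of $g$. Then $\langle\nabla^j(g-u_R)\rangle_{3R}\lesssim\ell(R)^{2-j}\langle Lg\rangle_{3R}$. If $R=R_k\subset\dots\subset R_0=Q$ is the chain of ancestors, then on $3R$,
$$g=u_Q+\sum_{l=1}^k(u_{R_l}-u_{R_{l-1}})+(g-u_R).$$
The $l$-th difference is a solution in $3R_l$. Applying (3.4) on each $R_l$ gives
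$$X_k(D_jg)^\theta\lesssim\langle D_jg\rangle_{3Q}^\theta+\sum_{l\le k}\big(2^{-l}X_l(D_2g)\big)^\theta.\tag{3.5}$$

Now consider the assertion
$$X_k(D_ig)\lesssim2^{\alpha k}\sum_{l=i}^{i+K}\langle D_lg\rangle_{3Q},$$
for all $i$ in case (1) and all even $i$ in case (2). It is trivially true with $K=0$ and $\alpha$ large. Apply (3.5), and in case (1) also (3.3), to the functions $D_{2i}g$. This replaces $(\alpha,K)$ by $(\max(\alpha-\frac12,0),K+2)$. After finitely many steps, $\alpha=0$. ∎

## 4. Sufficiency of (R$_p$)

**Proposition 4.1.** *Assume* (R$_p$). *Let $m\in\frac12\mathbb N$ and let $M$ be a large integer. Suppose $F\in T^2$ vanishes for $t$ outside a compact subset of $(0,\infty)$. Put $h=\int_0^\infty\psi_{M-1/2,t}F_t\,dt\in W^{1,2}$, so that $L^{1/2}h=\pi_MF$. Then*
$$\|\Sigma_mh\|_{p,w}+\|h\|_{\dot M^{1,p}(w)}\lesssim\|\mathcal AF\|_{p,w}.$$

*Proof.* Put $Uf=|\mathcal Rf|+S_{1/2}f+S_mf$. Choose, in this order:

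* $r>p$ such that (R$_r$) holds;
* $\delta<\min(1,p)$ such that $w\in A_{p/\delta}$;
* $\gamma\le\delta$ as in (2.1) with $s=\delta$;
* $M\ge m_0$ such that $M\gamma>\max(3n,d_w)$.

In Steps 1–3, $h\in W^{1,2}$ is arbitrary, $f=L^{1/2}h$, and $Q$ is a cube of side $t$. Put
$$G=\mathcal M_\delta(S_Mf),\qquad\Theta=\inf_Q\mathcal M^w_\gamma(Uf).$$

*Step 1: the fine part.* We claim that
$$[U(f-\Phi_tf)]_{\gamma,4Q}\lesssim\inf_QG.\tag{4.1}$$
Tile $\mathbb R^n$ by translates $Q'$ of $Q$, and let $F^{Q'}_\tau=1_{Q'}1_{\tau<t}\,\psi_{M,\tau}f$. Then $f-\Phi_tf=c\sum_{Q'}\pi_MF^{Q'}$.

The atomic decomposition of tent spaces ([CMS]; see also [HMM, §3]) gives $F^{Q'}=\sum\lambda_ia_i$ in $T^2$. Here $a_i$ is supported in $B_i\times(0,r_i)$, where $B_i$ is a ball of radius $r_i$, and
$$\|a_i\|_{T^2}\le|B_i|^{1/2-1/\delta},\qquad\sum|\lambda_i|^\delta\lesssim\int_{3Q'}(S_Mf)^\delta.$$
After restricting the atoms to $Q'\times(0,t)$, we may assume that $B_i$ meets $Q'$ and that $r_i\lesssim t$.

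By (2.4), $\|U\pi_Ma_i\|_{L^2(\mathbb R^n\setminus\kappa B_i)}\lesssim\kappa^{-M}\|a_i\|_{T^2}$ for $\kappa\ge2$. Hölder's inequality on annuli and the $L^2$ bound give
$$\int_{\mathbb R^n\setminus\kappa B_i}(U\pi_Ma_i)^\delta\lesssim\kappa^{n-M\delta},\qquad\int_{\mathbb R^n}(U\pi_Ma_i)^\delta\lesssim1.$$
Consequently,
$$\int_{4Q}U(f-\Phi_tf)^\delta\lesssim\sum_{Q'}\Big(1+\frac{\operatorname{dist}(Q,Q')}t\Big)^{n-M\delta}\int_{3Q'}(S_Mf)^\delta\lesssim|Q|\inf_QG^\delta.$$
Now (2.1) gives (4.1).

*Step 2: square functions of the coarse part.* Let $\mu\in\{\frac12,m\}$. For $t/2<s<t$ we have $\psi_{\mu,t}=(t/s)^{2\mu}e^{-(t^2-s^2)L}\psi_{\mu,s}$. Averaging in $s$ and using Lemma 2.2 gives
$$\langle T\psi_{\mu,t}f\rangle_{\kappa Q}\lesssim\kappa^N\Theta\qquad(\kappa\ge1)\tag{4.2}$$
for every $T$ that is Gaussian at scale $t$.

Since $\Phi_t$ is Gaussian and commutes with $\psi_{\mu,s}$, Lemma 2.2 also shows that the scales $s\ge t$ contribute at most $C\Theta$ to $S_\mu\Phi_tf$ on $Q$.

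For $s<t$, write
$$\psi_{\mu,s}\Phi_tf=(s/t)^{2\mu}e^{-s^2L}g_\mu,\qquad g_\mu=P(t^2L)e^{-t^2L}\psi_{\mu,t}f.$$
These scales therefore contribute at most $C\sum_{k,j\ge0}2^{-k}e^{-c4^j}\mathsf A_{2^{j-k}t}g_\mu$. We have $[\mathsf A_{2^{j-k}t}g_\mu]_{r,Q}\lesssim2^{jN}\Theta$: use Lemma 3.4(1) and (4.2) if $j\le k$, and (4.2) alone if $j>k$. Hence
$$[S_\mu\Phi_tf]_{r,Q}\lesssim\Theta.$$

*Step 3: the gradient of the coarse part.* Note that $tL\Phi_th=g_{1/2}$. Compare $\Phi_th$ with the solution in $4Q$ that has the same boundary values. By (3.1), (4.1) and (4.2),
$$\langle\nabla\Phi_th\rangle_{3Q}\lesssim[\nabla\Phi_th]_{\gamma,4Q}+\langle g_{1/2}\rangle_{4Q}\lesssim\Theta+\inf_QG.\tag{4.3}$$
Here we used $|\nabla\Phi_th|\le Uf+U(f-\Phi_tf)$. For $l\ge2$ we have $t^{-1}D_l\Phi_th=D_{l-2}g_{1/2}$. So Lemma 3.4(1) and (4.2) give $[\nabla\Phi_th]_{r,Q}\lesssim\Theta+\inf_QG$. Together with Step 2,
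$$[U\Phi_tf]_{r,Q}\lesssim\Theta+\inf_QG.\tag{4.4}$$

*Step 4: the norm estimate.* Suppose first that $F$ has compact support, and let $f=\pi_MF$. By (2.4), $\|Uf\|_{L^2(|x|>\rho)}=O(\rho^{-M})$. Since $M\gamma>d_w$, (2.1) shows that $Uf\in L^\gamma(w)$. Then (4.1), (4.4) and Lemmas 2.3 and 2.1 give
$$\|Uf\|_{p,w}\lesssim\|S_Mf\|_{p,w}\lesssim\|\mathcal AF\|_{p,w}.$$
By $L^2$ continuity and Fatou's lemma, the resulting bound for $Uf$ holds for all $F\in T^2$.

*Step 5: a Hajłasz gradient.* Put $G^*=\mathcal M^w_\gamma(Uf)+G$, so that $\|G^*\|_{p,w}\lesssim\|\mathcal AF\|_{p,w}$. We have
$$\Phi_th-\Phi_{2t}h=c\int_t^{2t}\psi_{2M-1,\tau}\psi_{1/2,\tau}f\,d\tau.$$
So $\langle\Phi_th-\Phi_{2t}h\rangle_Q\lesssim t\Theta$ by (4.2).

Let $c(x,t)$ be the mean of $\Phi_th$ on the cube with center $x$ and side $t$. By (4.3) and Poincaré's inequality,
$$|c(x,t)-c(x,2t)|+|c(x,t)-c(y,t)|\lesssim tG^*(x)\qquad(|x-y|\le t).$$
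Also $c(\cdot,2^{-k})\to h$ in $L^2$, hence a.e. along a subsequence. Telescoping shows that $CG^*$ is a Hajłasz gradient of $h$. ∎

## 5. Sufficiency of (D$_p$)

**Proposition 5.1.** *If* (D$_p$) *holds, then $\|\Sigma_{1/2}h\|_{p,w}\lesssim\|h\|_{\dot M^{1,p}(w)}$ for all $h\in L^2$.*

*Proof.* Write $\Sigma=\Sigma_{1/2}$, and let $\Sigma^t$ be its part over scales less than $t$. Fix $p_0<p$ such that (D$_{p_0}$) holds. We use Lemma 3.4(2) with this exponent, which fixes $K$. Take an integer $M>2K+n+1$.

*Step 1: blocks.* Call $b\in L^2$ a *$\lambda$-block on $Q$* if it is supported in $Q$ and
$$\int|b||z|\le\lambda\,\ell(Q)|Q|\,\|z\|_Q$$
for all $z$ as in Lemma 3.4. By duality and the Gaussian bounds, for integers $k\ge0$ and $\tau\le\ell=\ell(Q)$,
$$\|\psi_{k,\tau}b\|_{L^2(E)}\lesssim\lambda\ell|Q|^{1/2}(\ell/\tau)^{2K}e^{-c\operatorname{dist}(E,3Q)^2/\tau^2}.\tag{5.1}$$

Suppose $H\in L^2_{\rm loc}$ has Hajłasz gradient $g$ and $H(y)=0$. We claim that $H1_Q$ is a $\lambda$-block with
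$$\lambda\lesssim\big(1+\operatorname{dist}(y,Q)/\ell(Q)\big)\big([g]_{p_0,Q}+g(y)\big).\tag{5.2}$$
In each dyadic $R\subset Q$ choose $x_R$ with $g(x_R)\le[g]_{p_0,R}$. For a.e. $x$, the values $H(x_R)$ tend to $H(x)$ as $R$ shrinks to $x$. Telescoping gives
$$|H-H(x_Q)|\lesssim\sum_k\sum_{R\in\mathcal Q_k(Q)}\ell(R)[g]_{p_0,R}1_R\qquad\text{a.e. on }Q.$$
By Hölder's inequality and Lemma 3.4(2),
$$\int_Q|H-H(x_Q)||z|\lesssim w(Q)^{1/p_0}[g]_{p_0,Q}\sum_k\|\beta_z\|_{\ell^{p_0'}(\mathcal Q_k(Q))}\lesssim\ell(Q)|Q|\,[g]_{p_0,Q}\|z\|_Q.$$
Since $|H(x_Q)|\le|x_Q-y|([g]_{p_0,Q}+g(y))$, the claim follows.

*Step 2: reduction to a local estimate.* Let $g\in L^p(w)$ be a Hajłasz gradient of $h$. It suffices to prove, for some small $\gamma>0$ and every cube $Q$ of side $t$, that
$$[\Sigma^th]_{\gamma,Q}\lesssim\inf_Q\mathcal M^w_{p_0}g.\tag{5.3}$$
Indeed, restrict $s^{-1}\psi_{1,s}h$ to a compact subset of the half-space, and let $U$ be its square function. Then $U$ is bounded and compactly supported. On $Q$, the scales $s<t$ are controlled by (5.3) and the scales $s\ge t$ by Lemma 2.2. Lemma 2.3 and monotone convergence finish the proof.

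Normalize the right side of (5.3) to be $1$. Choose $y\in Q$ with $g(y)\le1$, and form the cutoff $h_0=\eta(h-h(y))$. Its Hajłasz gradient satisfies $\int g_0^{p_0}dw\lesssim w(Q)$.

*Step 3: the far part.* Tile the complement of $7Q$ by translates $Q'$ of $Q$. By (5.2), $(1-\eta)(h-h(y))1_{Q'}$ is a $C(\operatorname{dist}(Q,Q')/t)^N$-block.

The remaining constant $h(y)$ contributes nothing. Indeed, for compactly supported $\zeta\in L^2$, the integrable function $\psi_{1,s}^*\zeta$ is the divergence of an integrable field, so its integral is zero.

Summing (5.1) over $Q'$ gives $\langle\psi_{1,s}(h-h_0)\rangle_{3Q}\lesssim t(s/t)^2$ for $s\le t$. Hence $\langle\Sigma^t(h-h_0)\rangle_Q\lesssim1$.

*Step 4: the near part.* For $\lambda$ larger than a fixed constant, the open set $\Omega=\{\mathcal M^w_{p_0}g_0>\lambda\}$ lies in $10Q$, and $w(\Omega)\lesssim\lambda^{-p_0}w(Q)$. Let $Q_i$ be its Whitney cubes, with sides $\ell_i$. Put $b_i=(h_0-h_\lambda)1_{Q_i}$, so that $h_0=h_\lambda+\sum b_i$.

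A fixed dilate $CQ_i$ meets the complement of $\Omega$. Hence $[g_0]_{p_0,CQ_i}\le\lambda$, and $CQ_i$ contains a point where $g_0\le\lambda$. At that point $h_0-h_\lambda$ vanishes. By (5.2), $b_i$ is a $C\lambda$-block on $Q_i$. Write
$$h_0=h'+\sum_i(I-\Phi_{\ell_i})b_i,\qquad h'=h_\lambda+\sum_i\Phi_{\ell_i}b_i.$$

By (5.1) and composition with Gaussian operators, for $\xi\in L^2$,
$$\int\big(|\nabla\Phi_{\ell_i}b_i|+\ell_i^{-1}|\Phi_{\ell_i}b_i|\big)|\xi|\lesssim\lambda\int_{Q_i}\mathcal M_2\xi.$$
Kolmogorov's inequality gives $\int_E\mathcal M_2\xi\lesssim|E|^{1/2}\|\xi\|_2$. So the series defining $h'$ converges in $W^{1,2}$, and
$$\|\Sigma h'\|_2\lesssim\|\nabla h'\|_2\lesssim\lambda|Q|^{1/2}.$$

Next, (2.5) gives
$$\Sigma(I-\Phi_{\ell_i})b_i\lesssim\int_0^{\ell_i}S_{1/2}\big(\psi_{M+1/2,\tau}\,\psi_{M,\tau}b_i\big)\frac{d\tau}{\tau^2}.$$
For $\kappa\ge8$, split $\psi_{M,\tau}b_i$ into its parts inside and outside $\frac\kappa2Q_i$. By (2.4) and (5.1),
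$$\|\Sigma(I-\Phi_{\ell_i})b_i\|_{L^2(\mathbb R^n\setminus\kappa Q_i)}\lesssim\lambda|Q_i|^{1/2}\int_0^{\ell_i}\Big(\frac{\ell_i}\tau\Big)^{2K+1}\Big(\frac\tau{\kappa\ell_i}\Big)^M\frac{d\tau}\tau\lesssim\lambda\kappa^{-M}|Q_i|^{1/2}.$$
Thus its $L^1$ norm outside $8Q_i$ is at most $C\lambda|Q_i|$.

With $\Omega^*=\bigcup8Q_i$, we have shown that
$$\int_{Q\setminus\Omega^*}\Sigma h_0\,dx\lesssim\lambda|Q|,\qquad w(\Omega^*)\lesssim\lambda^{-p_0}w(Q).$$
By Chebyshev's inequality and the $A_\infty$ property, $w\{x\in Q:\Sigma h_0>\lambda^2\}\lesssim\lambda^{-\sigma}w(Q)$ for some $\sigma>0$. Hence $[\Sigma h_0]_{\gamma,Q}\lesssim1$ for small $\gamma$. With Step 3 and (2.1), this proves (5.3). ∎

## 6. Necessity, and the proof of Theorem A

Fix $m\in\frac12\mathbb N$ and $p$. For $f\in L^2$ put
$$E_f(t)=\Big\|\Big(\int_{t/4}^{t/2}(\mathsf A_s\psi_{m,s}f)^2\frac{ds}s\Big)^{1/2}\Big\|_{p,w}\le\|S_mf\|_{p,w}.$$

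**Lemma 6.1.** *Let $L^*v=0$ in $3Q$, let $\varphi$ be Lipschitz and supported in $2Q$, and put $f=L^{1/2}\varphi$. Then*
$$\Big|\int\varphi\bar v\Big|\lesssim\beta_v(Q)\sum_{i\ge0}2^{-i}E_f(2^{-i}\ell(Q)),\qquad\Big|\int\varphi\bar v\Big|\lesssim\frac{\beta_v(Q)}{\ell(Q)}\|S_m\varphi\|_{p,w}.$$

*Proof.* Let $t\le\ell(Q)$ and tile $\mathbb R^n$ by cubes $R$ of diameter $t/4$. For any $g\in L^2$,
$$\Big(\int_{t/4}^{t/2}\langle\psi_{m,s}g\rangle_R^2\frac{ds}s\Big)^{1/2}\lesssim w(R)^{-1/p}E_g(t).$$
For these $s$, (2.3) shows that $\psi_{M',t}$ is a bounded multiple of $\psi_{M'-m,\sqrt{t^2-s^2}}\,\psi_{m,s}$. For large $M'\in\frac12\mathbb N$, (2.2) and doubling give
$$\langle\psi_{M',t}g\rangle_{3Q}\lesssim(\ell(Q)/t)^Nw(Q)^{-1/p}E_g(t).$$
By Lemma 3.3 for $L^*$, we have $\int\varphi\bar v=\sum_i\int(\psi_{M,t_i}\varphi)\bar g_i$, and the decay of $g_i$ absorbs the factor $2^{iN}$. For the first estimate use $\psi_{M,t}\varphi=t\psi_{M-1/2,t}f$. For the second take $g=\varphi$. ∎

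**Proposition 6.2.** *Suppose that for some $m\in\frac12\mathbb N$ we have $\|\Sigma_m\varphi\|_{p,w}\lesssim\|\varphi\|_{\dot M^{1,p}(w)}$ for all compactly supported Lipschitz $\varphi$. Then* (D$_p$) *holds.*

*Proof.* Put $Z_k=\|\beta_v\|_{\ell^{p'}(\mathcal Q_k(Q))}$. Let $\omega(k)<\infty$ be the best constant in $Z_k\le\omega(k)Z_0$, over all $Q$ and $v$. Applying this inequality on subcubes gives
$$Z_{k+l}\le\omega(k)Z_l,\qquad\omega(k+l)\le\omega(k)\omega(l).\tag{6.1}$$
It therefore suffices to find one $k$ with $\omega(k)<1$. Multiplying $w$ and $v$ by constants, we assume $w(Q)=\beta_v(Q)=1$. Note that $1_{4R}$ is a Hajłasz gradient of the function $\varphi_R$ from Lemma 3.2.

*The case $p\le1$.* Let $R\in\mathcal Q_k(Q)$, and let $R_l$ be its ancestor of generation $l\le k-2$. Then $4R\subset2R_l$. Lemma 6.1 on $R_l$, with $f=L^{1/2}\varphi_R$, gives
$$\beta_v(R)\lesssim e_l\,\beta_v(R_l),\qquad e_l=w(R)^{-1/p}\sum_{i\geq0}2^{-i}E_f(2^{-i-l}\ell(Q)).$$
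By the reverse Minkowski inequality in $L^{p/2}(w)$,
$$\sum_lE_f(2^{-l}\ell(Q))^2\le\|S_mf\|_{p,w}^2\lesssim w(R)^{2/p}.$$
Hence $\sum_le_l^2\lesssim1$. Taking $l=0$ shows that $\omega$ is bounded. Taking the best $l$ then gives $\omega(k)\lesssim(k-1)^{-1/2}$.

*The case $p>1$.* Put $a_R=\ell(R)|R|\langle v\rangle_{3R}/w(R)$ and $a_k=\sum_{R\in\mathcal Q_k(Q)}a_R1_R$. For $k\ge2$,
$$\|a_k\|_{p',w}=Z_k,\qquad\|a_k\|_{1,w}\lesssim2^{-k},\qquad a_k\le2^{Nk}.\tag{6.2}$$
Apply Lemma 6.1 to a finite sum $\sum c_R\varphi_R$ over cubes of generation at least $2$, with $c_R\ge0$. This gives
$$\sum c_Ra_Rw(R)\lesssim\Big\|\sum c_R1_{4R}\Big\|_{p,w}.\tag{6.3}$$

Write $\max_{2\le k\le k_0}a_k=\sum a_R1_{E_R}$, with disjoint sets $E_R\subset R$. Given $0\le\zeta\in L^p(w)$, take $c_R=w(R)^{-1}\int_{E_R}\zeta\,dw$. For $\xi\ge0$,
$$\sum c_R\int_{4R}\xi\,dw\lesssim\int\zeta\,\mathcal M_1^w\xi\,dw\lesssim\|\zeta\|_{p,w}\|\xi\|_{p',w}.$$
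So the right side of (6.3) is at most $C\|\zeta\|_{p,w}$. By duality and monotone convergence, $V=\sup_{k\ge2}a_k$ satisfies $\|V\|_{p',w}\lesssim1$. In particular, $\omega$ is bounded.

Define $\lambda_k$ by $\lambda_k^{p'-1}=2^{k/2}$, and enlarge $N$ so that $\lambda_k\le2^{Nk}$. By (6.2),
$$Z_k^{p'}\lesssim2^{-k/2}+\int_{\lambda_k}^{2^{Nk}}\lambda^{p'-1}w\{V>\lambda\}\,d\lambda.$$
Given $J$, choose $k_1<\dots<k_J$ such that $2^{-k_1/2}\le1/J$ and the intervals $[\lambda_{k_j},2^{Nk_j}]$ are disjoint. This choice does not depend on $Q$ or $v$. For at least one $j$ we have $Z_{k_j}^{p'}\lesssim1/J$. Since $\omega$ is bounded, (6.1) gives $Z_{k_J}\lesssim J^{-1/p'}$. Hence $\omega(k_J)<1$ for large $J$. ∎

**Lemma 6.3.** *If $\mathfrak b<\infty$, then $\mathcal R$ is not bounded on $L^{\mathfrak b}(w)$.*

*Proof.* Choose $r<\mathfrak b$ with $n(1-r/\mathfrak b)\le1$. Combine Lemma 3.4(1) with the bound $\langle D_1g\rangle_{3R}\le2^{kn/2}\langle D_1g\rangle_{3Q}$. This gives $X_k^{\mathfrak b}(D_1g)\lesssim2^{k/2}\sum_{l\le K}\langle D_lg\rangle_{3Q}$. By (3.3),
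$$[g]_{\mathfrak b,Q}\lesssim\sum_{l\le K}\langle D_lg\rangle_{3Q}.$$
Now let $\zeta$ be supported in $3Q$ and let $t\le\ell(Q)$. Apply the last inequality to $g=\psi_{M+1/2,t}\zeta$ on a grid of cubes of side $t$. For large $M$, (2.2) and doubling give
$$\|\psi_{M+1/2,t}\zeta\|_{\mathfrak b,w}\lesssim(\ell(Q)/t)^{n/2}w(Q)^{1/\mathfrak b}\langle\zeta\rangle_{3Q}.$$
By Lemma 3.3, a solution in $3Q$ satisfies $\nabla u=\sum_kt_k^{-1}\mathcal R\psi_{M+1/2,t_k}g_k$ on $2Q$. Boundedness of $\mathcal R$ would thus give $[\nabla u]_{\mathfrak b,2Q}\lesssim\ell(Q)^{-1}\langle u\rangle_{3Q}$. Subtracting the mean of $u$ would give (R$_{\mathfrak b}$), contradicting Lemma 3.1. ∎

### Proof of Theorem A

*Sufficiency.* Let $h\in L^2$ and $m'\in\frac12\mathbb N$, with $\Sigma_{m'}h\in L^p(w)$. Put $F_t=t^{-1}\psi_{m'+1/2,t}h$. Let $h_j$ be the function associated with $F1_{1/j<t<j}$ as in Proposition 4.1. Then $ch_j\to h$ in $L^2$, and so $\Sigma_mh\le c\liminf\Sigma_mh_j$ pointwise. It follows that
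$$\|\Sigma_mh\|_{p,w}\lesssim\|\Sigma_{m'}h\|_{p,w}$$
in two cases: if $m\ge m_0$, by Lemma 2.1, and if $p<\mathfrak b$, by Proposition 4.1. This proves the last assertion of the theorem. With Proposition 5.1 it proves sufficiency in (2).

If $p<\mathfrak b$, Proposition 4.1 and dominated convergence show that $(h_j)$ is Cauchy in $\dot M^{1,p}(w)$, with norms at most $C\|\mathcal AF\|_{p,w}$. Summing Hajłasz gradients along a rapidly convergent subsequence proves sufficiency in (1).

*Necessity.* For (2) use Proposition 6.2. For (1), let $Lu=0$ in $3Q$ and take $h=\sum\psi_{M,t_k}g_k\in W^{1,2}$ from Lemma 3.3. By Lemma 2.1(2),
$$\|\nabla h\|_{p,w}\lesssim\|h\|_{\dot M^{1,p}(w)}\lesssim\|\Sigma_mh\|_{p,w}\lesssim\ell(Q)^{-1}w(Q)^{1/p}\langle u\rangle_{3Q}.$$
Subtracting the mean of $u$ gives (R$_p$).

*The bound for $\mathfrak b$.* For $w=1$, condition (R$_2$) is trivial, and $\mathcal R$ is bounded on $L^p$ for $p_-<p<q_+$ [A]. Lemma 6.3 gives $\mathfrak b\ge q_+$. For $w\in RH_{s'}$, Hölder's inequality shows that the unweighted (R$_{ps}$) implies the weighted (R$_p$). Hence $\mathfrak b\ge q_+/s_w$.

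*The bound for $\mathfrak a$.* Suppose $S_1$ is bounded on $L^p(w)$. Apply the second estimate of Lemma 6.1 to $\varphi=\sum_{R\in\mathcal Q_k(Q)}c_R\varphi_R$, with $k\ge2$. Since $|\varphi_R|\lesssim2^{-k}\ell(Q)1_{4R}$, we obtain (3.2) with $\varepsilon=1$. By Lemma 3.1,
$$S_1\text{ bounded on }L^p(w)\quad\Longrightarrow\quad\frac1{\mathfrak a}\ge\frac1p+\frac1{d_w}.\tag{6.4}$$
Finally, $S_1$ is bounded on $L^p(w)$ for all $p>r_wp_-$ [MP, Theorem 1.12]. ∎

## 7. Proof of Theorem B

We use the following known facts, valid when $q\in\mathcal W$. Note that then $w\in A_q$.

* $\mathcal R$ is bounded on $L^p(w)$ for $\widehat p_-<p<\widehat q_+$, and $\|L^{1/2}\varphi\|_{q,w}\lesssim\|\nabla\varphi\|_{q,w}$ [AM3, Theorems 5.2 and 6.2].
* $S_1$ is bounded on $L^p(w)$ for $p>\widehat p_-$ [PA, Theorem 6.1].
* $\|f\|_{q,w}\approx\|S_1f\|_{q,w}\approx\|\mathcal Rf\|_{q,w}$ on $L^q(w)$ [PA, Theorems 1.1 and 1.2].
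* $\|\pi_MF\|_{q,w}\lesssim\|\mathcal AF\|_{q,w}$ [PA, §5.2]. In particular, Calderón's formula extends to $L^q(w)$.

**The endpoints.** The bound for $\mathfrak a$ follows from (6.4). Since $\mathfrak b\ge q_+/s_w>\widehat p_-$, Lemma 6.3 gives $\mathfrak b\ge\widehat q_+$.

Conversely, let $r_wp_-<p<\mathfrak b$, and choose $r\in(p_-,2]$ with $w\in A_{p/r}$. Lemma 3.4(1) and the $L^r$–$L^2$ off-diagonal estimates [A] give
$$[t\nabla e^{-t^2L}f]_{p,Q}\lesssim\sum_{j\ge1}e^{-c4^j}[f]_{p,2^jQ}\qquad(\ell(Q)=t).$$
Summing $p$-th powers over a grid shows that $t\nabla e^{-t^2L}$ is uniformly bounded on $L^p(w)$. Thus $\mathfrak b=\widehat q_+$.

**Approximation.** Let $\nabla h\in L^q(w)$, and let $g_1\in L^p(w)$ be a Hajłasz gradient of $h$. We construct compactly supported Lipschitz functions $\varphi_j$ with
$$\|\varphi_j\|_{\dot M^{1,p}(w)}\lesssim\|g_1\|_{p,w},\qquad\nabla\varphi_j\rightharpoonup\nabla h\ \text{ in }L^q(w).\tag{7.1}$$

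The function $g_2=C\mathcal M_1(\nabla h)\in L^q(w)$ is also a Hajłasz gradient. For $\gamma<\min(p,q)$, so is $g=C\min_i\mathcal M^w_\gamma g_i$. To see this, take a cube $Q\ni x,y$ of side $2|x-y|$. Compare $h(x)$ and $h(y)$ with $h(z)$, where $z\in Q$ satisfies $g_i(z)\lesssim[g_i]_{\gamma,Q}$ for both $i$.

Now apply the cutoff on $Q=(-j,j)^n$, at a point $y$ with $g(y)\le[g]_{\gamma,Q}$. Then truncate at a level $\lambda$ with $|\{g_0>\lambda\}|\le2^{-j}$. The resulting $\varphi_j$ have Hajłasz gradients whose norms in $L^p(w)$ and $L^q(w)$ are controlled by those of $g$. Also $\nabla\varphi_j\to\nabla h$ a.e. This proves (7.1).

The operator $\mathcal R$ has closed range in $L^q(w)$. So (7.1) with $p=q$ shows that it is an isomorphism from $L^q(w)$ onto the space of all gradients in $L^q(w)$.

**Extension to $L^q(w)$.** We claim that, if $\mathfrak a<p<\mathfrak b$, then
$$\|S_1f\|_{p,w}\approx\|h\|_{\dot M^{1,p}(w)}\qquad\text{for }f\in L^q(w),\ \nabla h=\mathcal Rf.\tag{7.2}$$

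For "$\lesssim$", take $\varphi_j$ from (7.1). Then $L^{1/2}\varphi_j\rightharpoonup f$ in $L^q(w)$. For each $x$, the map $f\mapsto S_1f(x)$ is a supremum of continuous seminorms, so it is weakly lower semicontinuous. Apply Theorem A to $\varphi_j$ and use Fatou's lemma.

For "$\gtrsim$", assume $S_1f\in L^p(w)$ and restrict $F_t=\psi_{1,t}f$ to compact sets exhausting the half-space. The associated functions $h_j$ of Proposition 4.1 are Cauchy in $\dot M^{1,p}(w)$, with norms at most $C\|S_1f\|_{p,w}$. Also $c\nabla h_j\to\nabla h$ in $L^q(w)$, so $ch_j\to h$ in $L^1_{\rm loc}$ modulo constants. Sum Hajłasz gradients as before.

**The equivalence.** By (7.2), conditions (I$_p$) and (H$_p$) are equivalent when $\mathfrak a<p<\mathfrak b$. It remains to show that (I$_p$) forces $p$ into this interval.

Testing (I$_p$) on $f=L^{1/2}\varphi$ and using Proposition 6.2 gives $p>\mathfrak a$. If $p\ge\mathfrak b$, then (I$_p$) and the boundedness of $S_1$ make $\mathcal R$ bounded on $L^p(w)$. Interpolation with $q<\mathfrak b$ contradicts Lemma 6.3.

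**Condition (H$_p$).** If $p>\sigma_w$, choose $\sigma_w<s<\min(p,q)$. Since $w\in A_q$, mollification extends the $s$-Poincaré inequality to all $h$ with $\nabla h\in L^q(w)$. Then $C\mathcal M_s^w(\nabla h)$ is a Hajłasz gradient [HK, Theorem 3.2]. This gives (H$_p$).

Now let $p\le1$, $c\in[1,2]$ and $0<\epsilon<1$. Let $h$ be radial, equal to $1$ for $|x|\le c$, equal to $0$ for $|x|\ge c+\epsilon$, and linear in $|x|$ in between. Then $\int_1^2\|\nabla h\|_{p,w}^p\,dc\lesssim\epsilon^{1-p}$.

For $1<|x|<2$ put $\rho=\big||x|-c\big|+\epsilon$. A cube of side $C\rho$ about $x$ contains two cubes of side comparable to $\rho$, with $h=1$ on one and $h=0$ on the other. So every Hajłasz gradient satisfies $\mathcal M^w_{p/2}g(x)\gtrsim1/\rho$. Hence
$$\int_1^2\|h\|^p_{\dot M^{1,p}(w)}\,dc\gtrsim\int_0^{1/2}(s+\epsilon)^{-p}\,ds.$$
Letting $\epsilon\to0$ shows that (H$_p$) fails. ∎

## 8. Examples

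### Proof of Theorem C

The identity $\mathcal H^1(L)=(\mathfrak a,q_+)$ follows from Theorems A and B and [KS].

Fix $1<r<6/5$. By [HMM, (1.7)], which rests on an example of Frehse, there is an operator $L_0$ on $\mathbb R^3$ whose semigroup is not uniformly bounded on $L^r$. On $\mathbb R^3_y\times\mathbb R^{n-3}_z$ put
$$L=L_0-\Delta_z.$$
Since $e^{-tL}=e^{-tL_0}\otimes e^{t\Delta_z}$, this semigroup is not uniformly bounded on $L^r$ either. The number $p_-$ is also the lower critical exponent of the semigroup [A], so $p_-(L)\ge r$.

Let $L^*v=0$ in $3Q$, and scale so that $\ell(Q)=1$. The coefficients do not depend on $z$. By difference quotients and Caccioppoli's inequality, $\|\partial_z^\alpha v\|_{W^{1,2}(2Q)}\le C_\alpha\langle v\rangle_{3Q}$ for all $\alpha$. Sobolev embedding, first in $z$ and then in $y\in\mathbb R^3$, gives
$$\|v\|_{L^\infty_zL^6_y(2Q)}\lesssim\langle v\rangle_{3Q}.$$
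Hence $\langle v\rangle_{3R}\lesssim2^{k/2}\langle v\rangle_{3Q}$ for $R\in\mathcal Q_k(Q)$, and so
$$\beta_v(R)\lesssim2^{-k(n+1/2-n/p)}\beta_v(Q).$$
This is (D$_p$) for $2n/(2n+1)<p\le1$. Thus $\mathfrak a\le2n/(2n+1)$.

As $r\uparrow6/5$, we have $r_*\to6n/(5n+6)$. This limit exceeds $2n/(2n+1)$ when $n\ge4$, and exceeds $1$ when $n\ge7$. ∎

### Meyers' operator with a power weight

On $\mathbb R^2$, let $A=\mu^2I+(1-\mu^2)\,x\otimes x/|x|^2$ with $0<\mu<1$, and let $w=|x|^\alpha$ with $\alpha\ge0$. Then $p_-=s_w=\sigma_w=1$ and $d_w=2r_w=2+\alpha$.

The solutions are the functions $H(|x|^{\mu-1}x)$ with $H$ harmonic. Therefore
$$|\nabla u(x)|\lesssim(1+\ell(Q)/|x|)^{1-\mu}\langle\nabla u\rangle_{3Q}\quad\text{on }2Q,$$
and $u=|x|^{\mu-1}x_1$ attains this singularity. So $\mathfrak b=(2+\alpha)/(1-\mu)$, and the case $\alpha=0$ gives $q_+=2/(1-\mu)$.

Theorem A gives $\mathfrak a\le(2+\alpha)/3$. Testing (D$_p$) with $v=1$ on cubes at the origin gives equality.

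The range (1.1) is $\frac{2+\alpha}2<p<\frac2{1-\mu}$. When it is nonempty, Theorem B shows that (I$_p$) holds exactly for
$$\max\Big\{1,\frac{2+\alpha}3\Big\}<p<\frac{2+\alpha}{1-\mu}.$$
For $\mu=\frac12$ and $\alpha=4$, these ranges are $(3,4)$ and $(2,12)$. For large $\alpha$ the range (1.1) is empty, while Theorem A still identifies the adapted norm on the nonempty interval $(\mathfrak a,\mathfrak b)$.

## References

[A] P. Auscher, *On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\mathbb R^n$ and related estimates*, Mem. Amer. Math. Soc. 186 (2007).

[AE] P. Auscher, M. Egert, *Boundary value problems and Hardy spaces for elliptic systems with block structure*, Birkhäuser, 2023; arXiv:2012.02448.

[AHLMT] P. Auscher, S. Hofmann, M. Lacey, A. McIntosh, P. Tchamitchian, *The solution of the Kato square root problem for second order elliptic operators on $\mathbb R^n$*, Ann. of Math. 156 (2002).

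[AM1], [AM3] P. Auscher, J. M. Martell, *Weighted norm inequalities, off-diagonal estimates and elliptic operators*. Part I, Adv. Math. 212 (2007); Part III, J. Funct. Anal. 241 (2006).

[BB] A. Björn, J. Björn, *Nonlinear potential theory on metric spaces*, EMS, 2011.

[BK] S. Blunck, P. Kunstmann, *Calderón–Zygmund theory for non-integral operators and the $H^\infty$ functional calculus*, Rev. Mat. Iberoam. 19 (2003).

[CMP] L. Chen, J. M. Martell, C. Prisuelos-Arribas, *The regularity problem for uniformly elliptic operators in weighted spaces*, arXiv:1908.03328.

[CMS] R. Coifman, Y. Meyer, E. M. Stein, *Some new function spaces and their applications to harmonic analysis*, J. Funct. Anal. 62 (1985).

[G] E. Giusti, *Direct methods in the calculus of variations*, World Scientific, 2003.

[HK] P. Hajłasz, P. Koskela, *Sobolev met Poincaré*, Mem. Amer. Math. Soc. 145 (2000).

[HKM] J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear potential theory of degenerate elliptic equations*, Oxford, 1993.

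[HM] S. Hofmann, J. M. Martell, *$L^p$ bounds for Riesz transforms and square roots associated to second order elliptic operators*, Publ. Mat. 47 (2003).

[HMM] S. Hofmann, S. Mayboroda, A. McIntosh, *Second order elliptic operators with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy spaces*, Ann. Sci. Éc. Norm. Supér. 44 (2011); arXiv:1002.0792.

[KS] P. Koskela, E. Saksman, *Pointwise characterizations of Hardy–Sobolev functions*, Math. Res. Lett. 15 (2008).

[LYYY] X. Lin, D. Yang, S. Yang, W. Yuan, *Maximal function and Riesz transform characterizations of Hardy spaces associated with homogeneous higher order elliptic operators and ball quasi-Banach function spaces*, arXiv:2207.03660.

[MP] J. M. Martell, C. Prisuelos-Arribas, *Weighted Hardy spaces associated with elliptic operators. Part I*, Trans. Amer. Math. Soc. 369 (2017); arXiv:1406.6285.

[PA] C. Prisuelos-Arribas, *Weighted Hardy spaces associated with elliptic operators. Part III*, arXiv:1702.04648.

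[S] Z. Shen, *Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators*, Ann. Inst. Fourier 55 (2005).
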